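\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title{Creation and annihilation of any prescribed number of fluxons
in an ac-driven semi-annular Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The switching of a semi-annular long Josephson junction by a spatially
uniform ac bias is studied analytically in the full perturbed sine-Gordon
equation. For arbitrary losses and any $N$, a sufficiently long junction in
a weak magnetic field is proved to have stable states with $0,1,\dots,N$
fluxons, each of which can be reached from every initial state by a suitably
shaped bias. For any length and any nonzero field, any given state of finite
energy can be prepared to any given accuracy when the losses are small
enough. Both properties fail in zero field. A periodic bias of zero mean is
shown to produce a stable cycle through any prescribed sequence of fluxon
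numbers. The response to a strong sinusoidal bias is also obtained.
\end{abstract}
\maketitle

\section{Introduction}
Magnetic flux enters a long Josephson junction (LJJ) in the form of fluxons,
which are kinks of a perturbed sine-Gordon equation \cite{mcl}. A device
that stores information in fluxons needs a way of setting their number. In
annular junctions this has been done with local current injectors
\cite{ust,mal}. A uniform bias has been used to switch a pair of pinned
semifluxons between two states \cite{dew} and, in the form of an ac drive,
to sustain the motion of a trapped fluxon \cite{gol}. A rapidly oscillating
uniform bias is known to multiply the Josephson coupling by a Bessel
function \cite{kiv}.

In the semi-annular geometry an in-plane magnetic field acts as a bias that
varies along the junction as a cosine \cite{sha}. Chitra and Kuriakose
\cite{chi} simulated such a junction under a sinusoidal drive. Starting from
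one, two or three fluxons, they found parameter values at which a fluxon is
created or annihilated. They saw these events only in the presence of the
field, and suggested an extension to higher fluxon numbers. Whether a chosen
number can be produced from an arbitrary state is a problem of
controllability. One-dimensional semilinear wave equations have been
controlled by forces that can be shaped freely on a subinterval \cite{zua}
and by boundary controls \cite{cor}. The linear Klein--Gordon equation has
been controlled approximately by several independent potentials
\cite{poz,bea}, using the Lie bracket method of Agrachev and Sarychev
\cite{agr}. These results do not cover a uniform bias, which acts directly
on the mean phase alone.

In this work we prove that the uniform bias is nevertheless sufficient. It
sets the fluxon number of a long junction with arbitrary losses, and it sets
the entire state of a junction of arbitrary length with small losses. No
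collective coordinate approximation is made. In section 2 we give the
equation of the junction, derive the effective coupling produced by the
bias, and obtain the response to a strong sinusoid and the properties of the
static states. In section 3 we prove the results on creation and
annihilation. Section 4 contains the conclusions.

\section{Analysis of a semi-annular junction under a uniform ac bias}
The phase difference of a junction of length $l$ obeys \cite{sha,chi}
\begin{equation}\label{orig}
\varphi_{tt}-\varphi_{xx}+\sin\varphi=-\alpha\varphi_t+\beta\varphi_{xxt}
-b\cos kx-\gamma+\eta(t),
\end{equation}
with $k=\pi/l$ and open ends, $\varphi_x(0,t)=\varphi_x(l,t)=0$. Here
$\alpha>0$ and $\beta\ge0$ are the quasiparticle and surface losses, $b$ is
the magnetic field, $\gamma$ is the dc bias and $\eta$ is the ac bias. By
the reflection $x\to l-x$ we may take $b\ge0$. Using $kx$ and $kt$ as the
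new $x$ and $t$, we get, on $0<x<\pi$,
\begin{equation}\label{sg}
\varphi_{tt}+D\varphi_t-\varphi_{xx}+\kappa\sin\varphi+h(x)=I(t),
\qquad h=a\cos x+g,
\end{equation}
where $D=A-B\partial_x^2$ and
\[
\kappa=k^{-2},\quad A=\alpha/k,\quad B=\beta k,\quad a=\kappa b,\quad
g=\kappa\gamma,\quad I=\kappa\eta .
\]
A state is a pair $(\varphi,\varphi_t)$ in the energy space $H^1\times L^2$,
and distances between states are measured in this space. The nonlinearity is
globally Lipschitz, so solutions exist for all $t\ge0$. They depend
continuously on the initial state and on $I\in L^1$. Functions of $x$ are
extended evenly to the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ when
convenient. The flux, in flux quanta, is $[\varphi(\pi)-\varphi(0)]/2\pi$.

We shall also use the undriven equation with a coupling $\Lambda$ in place
of $\kappa$,
\begin{equation}\label{aux}
\varphi_{tt}+D\varphi_t-\varphi_{xx}+\Lambda\sin\varphi+h=0 .
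\end{equation}
A static solution $\varphi_*$ is called stable if
$L=-\partial_x^2+\Lambda\cos\varphi_*$, with Neumann conditions, is positive
definite. The energy
\[
E=\int_0^\pi\Big[\frac12\varphi_t^2+\frac12\varphi_x^2
+\Lambda(1-\cos\varphi)+h\varphi\Big]\rmd x
\]
is then uniformly convex near $(\varphi_*,0)$, and
$\rmd E/\rmd t=-\int\varphi_tD\varphi_t\,\rmd x\le0$. Adding a small multiple
of $\int(\varphi-\varphi_*)\varphi_t\,\rmd x$ to $E$ gives a strict Lyapunov
function. Hence $(\varphi_*,0)$ attracts exponentially a ball whose radius
is determined by $E$ alone and does not depend on $A$ or $B$.

\subsection{Expression for the effective coupling}
Let $\langle\cdot\rangle$ be the spatial mean and
$\Pi=1-\langle\cdot\rangle$. We write
\[
\varphi=\theta(t)+\psi,\qquad \theta=\langle\varphi\rangle,\qquad
\psi=\psi_0+w,\qquad \psi_0=-a\cos x,
\]
and call $\psi$ the profile. Eq.~(\ref{sg}) becomes
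\begin{eqnarray}
\ddot\theta+A\dot\theta+\kappa\langle\sin\varphi\rangle+g=I,\label{mean}\\
w_{tt}+Dw_t-w_{xx}=-\kappa\,\Pi\,{\rm Im}\,[u(t)\rme^{\rmi\psi}],
\label{prof}
\end{eqnarray}
with $u=\rme^{\rmi\theta}$. Any smooth $\theta(t)$ with the correct initial
values can be imposed: we solve Eq.~(\ref{prof}) and read the current from
Eq.~(\ref{mean}). Let $S(t)$ be the semigroup of the left side of
Eq.~(\ref{prof}), acting on pairs $z=(w,w_t)$ of zero mean. It is a
contraction for the norm $(\|w_x\|^2+\|w_t\|^2)^{1/2}$, and it decays
exponentially when $A>0$.

Now let $u$ be any piecewise continuous function on $[0,T]$ with $|u|\le1$.
As in \cite{kiv}, $\exp[\rmi(\vartheta+M\sin jt)]$ tends weakly to
$J_0(M)\rme^{\rmi\vartheta}$ as $j\to\infty$, and these limits fill the unit
disc. Approximating $u$ by step functions, we obtain smooth $\theta_j$ such
that $u_j=\rme^{\rmi\theta_j}$ tends to $u$ weak-$*$ in $L^\infty(0,T)$. By
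changes on intervals of vanishing length, $\theta_j$ and $\dot\theta_j$ can
be given any values at $0$ and $T$. The corresponding solutions of
Eq.~(\ref{prof}), with the same initial data, satisfy
\[
\fl \|z_j(t)-z(t)\|\le C\int_0^t\|z_j-z\|\,\rmd s
+\kappa\Big\|\int_0^tS(t-s)
\big(0,\Pi\,{\rm Im}\,[(u_j-u)\rme^{\rmi\psi}]\big)\,\rmd s\Big\| .
\]
The last term is bounded. It tends to zero for each $t$, since $u_j-u$ is
integrated against a fixed continuous function. Gronwall's inequality gives
$z_j(T)\to z(T)$.

Thus \emph{the bias can reproduce, to any accuracy, the final profile and
profile velocity given by Eq.~(\ref{prof}) with any $|u|\le1$, while the
final values of $\theta$ and $\dot\theta$ are chosen freely.} By continuity
in $I\in L^1$, the bias can be taken to be a smooth pulse of finite
duration. Three operations are therefore available and can be combined in
any finite sequence.
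\begin{enumerate}
\item Taking $u=0$ for a long time resets any state to $(\psi_0,0)$.
\item The profile can follow any solution $\varphi$ of Eq.~(\ref{aux}), with
any $0\le\Lambda\le\kappa$ and any value of $g$. For this we take
$u=(\Lambda/\kappa)\rme^{\rmi\langle\varphi\rangle}$.
\item Any constant can be added to $\varphi$, since the profile is unchanged.
\end{enumerate}

\subsection{Response to a strong sinusoidal bias}
The reset of the profile is also produced by the drive
$\eta=i_0\sin\omega t$ used in \cite{chi}, at any fixed $\omega>0$.
Eq.~(\ref{mean}) gives $\theta=M\cos(\omega t/k+\vartheta)+r(t)$, where $M$
is proportional to $i_0$ and $|\ddot r+A\dot r|\le\kappa+|g|$. The right
side of Eq.~(\ref{prof}) is bounded. Hence, at late times, $|\dot r|$ and
$\|z\|$ are bounded independently of $i_0$ and of the solution.

On late time windows of a fixed length $T$, the functions
$\rme^{\rmi(r+\psi)}$ are therefore bounded in $H^1$ and uniformly Lipschitz
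in time with values in $L^2$. They form a precompact set in $C([0,T];L^2)$.
The factor $\exp[\rmi M\cos(\omega t/k+\vartheta)]$ tends weakly to zero as
$M\to\infty$, uniformly in $\vartheta$. So the Duhamel integral of
Eq.~(\ref{prof}) over such a window tends to zero uniformly, and
\[
\limsup_{t\to\infty}\|z(t)\|\le C\rme^{-cT}+o(1)\qquad(i_0\to\infty).
\]
Since $T$ is arbitrary, we obtain the following.

\medskip\noindent\textbf{Result 1.} \emph{Fix any $l$, $b$, $\gamma$,
$\alpha>0$, $\beta\ge0$, $\omega>0$ and $\varepsilon>0$. If $i_0$ is large
enough, the flux of every solution eventually stays within $\varepsilon$ of
$a/\pi=bl^2/\pi^3$.}

\medskip\noindent A strong sinusoid thus creates or annihilates as much flux
as is needed to reach a value fixed by the field. Other values will be
reached by shaping the bias.

\subsection{Static states with $n$ fluxons}
Fix $a>0$, $|g|\le a/4$ and an integer $n\ge0$. Then $|h|<2a$ everywhere and
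$h\ge a/4$ on $[0,\pi/3]$. The symmetry
\begin{equation}\label{sym}
\varphi(x)\to2\pi n-\varphi(\pi-x),\qquad g\to-g
\end{equation}
transfers each estimate at the left end to the right end. Let
$\mathcal C_n(\Lambda)$ be the set of nondecreasing static solutions of
Eq.~(\ref{aux}) with
\begin{equation}\label{ends}
-\pi/3\le\varphi(0)\le0,\qquad 0\le\varphi(\pi)-2\pi n\le\pi/3 .
\end{equation}
We call these $n$-fluxon states, since they cross precisely the odd
multiples $\pi,3\pi,\dots,(2n-1)\pi$. Their existence is proved in
section 3.1. Here we derive their properties for all $\Lambda$ above a
threshold that depends only on $a$ and $n$.

Monotonicity gives $\varphi_{xx}(0)\ge0$, so $\Lambda\sin\varphi(0)\ge-2a$.
In particular $\varphi(0)>-\pi/3$. The function
$Q=\frac12\varphi_x^2-\Lambda(1-\cos\varphi)$ satisfies
\[
Q_x=h\varphi_x,\qquad Q(0)\ge-\Lambda\sin^2\varphi(0)\ge-4a^2/\Lambda .
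\]
If $\varphi(\pi/6)\ge\pi/3$, then $Q\ge\pi a/12-4a^2/\Lambda\ge a/4$ on
$[\pi/6,\pi/3]$, and so
\[
\frac\pi6\le\int_0^{2\pi(n+1)}\frac{\rmd s}{\sqrt{a/2+2\Lambda(1-\cos s)}} .
\]
This is false for large $\Lambda$. Hence $|\varphi|<\pi/3$ on $[0,\pi/6]$.
If $\varphi(0)=0$, then $\varphi_{xx}\ge\Lambda\varphi/2+a/4$ there. This
gives $\varphi\ge(a/2\Lambda)[\cosh(x\sqrt{\Lambda/2})-1]$, which
contradicts the same bound. All four inequalities in Eq.~(\ref{ends}) are
therefore strict.

Let $\sigma$ be the lowest Neumann eigenvalue of $L$ and $v>0$ its
eigenfunction, and suppose that $\sigma\le0$. On $[0,\pi/6]$ we have
$v_{xx}\ge\Lambda v/2$, so $v\ge v(0)\cosh(x\sqrt{\Lambda/2})$. The
corresponding bound holds at the right end. Differentiating the static
equation gives $L\varphi_x=a\sin x$. Multiplying by $v$ and integrating, we
get
\begin{eqnarray*}
a\int_0^\pi v\sin x\,\rmd x&=&v(0)\varphi_{xx}(0)-v(\pi)\varphi_{xx}(\pi)
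+\sigma\int_0^\pi v\varphi_x\,\rmd x\\
&\le&(\Lambda+2a)[v(0)+v(\pi)] .
\end{eqnarray*}
It follows that
$a\int_0^{\pi/6}\sin x\cosh(x\sqrt{\Lambda/2})\,\rmd x\le\Lambda+2a$, which
is false for large $\Lambda$. Hence $\sigma>0$.

The implicit function theorem now continues the solution locally in
$\Lambda$. The strict inequalities and the positivity of $L$ persist.
Monotonicity also persists, by the maximum principle for
$L\varphi_x=a\sin x$ with $\varphi_x=0$ at the ends. On bounded intervals of
$\Lambda$ the solutions are bounded in $C^3$, and their limits again belong
to $\mathcal C_n$, so the continuation cannot stop. Thus, \emph{for large
$\Lambda$, every member of $\mathcal C_n(\Lambda)$ is stable, satisfies
Eq.~(\ref{ends}) strictly, and lies on a continuous branch of such states
that extends to all larger couplings.}

\section{Creation and Annihilation of Fluxons}
If $b=0$, a spatially uniform state remains uniform under every bias, by
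uniqueness of solutions. No fluxon can then be created from it. In this
section we take $b>0$ and show that the field removes this obstruction.

\subsection{Long junction with arbitrary losses}
We keep $a>0$ and $|g|\le a/4$ fixed. The switching sequence is first
constructed for
\begin{equation}\label{heat}
\varphi_\tau=\varphi_{xx}-\Lambda\sin\varphi-h
\end{equation}
with Neumann conditions, and is then transferred to the junction.
Eq.~(\ref{heat}) has a comparison principle. It preserves $\varphi_x\ge0$,
because $-h_x=a\sin x\ge0$. As a barrier we use the solution of
\[
P''=\Lambda\sin P+a/4,\qquad P(0)=P'(0)=0 .
\]
Since $P'^2=2\Lambda(1-\cos P)+aP/2$, it increases without bound for $x>0$.
By dominated convergence, the distance at which it reaches any fixed height
tends to zero as $\Lambda\to\infty$. We put $P_m=\min(P,2\pi m+\pi/3)$ for
$x\ge0$ and $P_m=0$ for $x\le0$. The only corner of $P_m$ is concave, as is
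allowed for a supersolution.

\emph{Annihilation.} After a reset and a constant shift we have
$\varphi=a(1-\cos x)-\pi/6$. Choose $m$ with $2\pi m\ge2a$. Since
$\varphi<0$ near $x=0$, we have $\varphi\le P_m$ for large $\Lambda$. For
this step only, replace $g$ by $2a$, so that $a\le h\le3a$. The constant
$-\pi/6$ is a subsolution if $\Lambda\ge6a$. The function $P_m(x-c\tau)$ is
a supersolution if $c>0$ is so small that $c\max P_m'\le3a/4$. Its slope is
zero at $x=0$ and nonnegative at $x=\pi$, as the boundary conditions
require. At $\tau=\pi/c$ we therefore have
\begin{equation}\label{flat}
-\pi/6\le\varphi\le0 ,
\end{equation}
and all the fluxons have left the junction.

\emph{Trapping.} Restore $g$, and take a smooth nondecreasing initial phase
with
\begin{equation}\label{start}
|\varphi(0)|<\pi,\qquad|\varphi(\pi)-2\pi n|<\pi .
\end{equation}
We show that, for every sufficiently large $\Lambda$, the solution has a
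limit point in $\mathcal C_n(\Lambda)$. Put $\tau_1=\Lambda^{-3/4}$. For
fixed $c$ and fixed $y(0)\in(-\pi,\pi)$, the solution of
\begin{equation}\label{ode}
y'=-\Lambda\sin y+c
\end{equation}
stays in $(-\pi,\pi)$ when $\Lambda$ is large, and
$y(\tau_1)=\arcsin(c/\Lambda)+O(\exp(-\Lambda^{1/4}/2))$. Comparison with
$c=\pm2a$ gives $-\pi<\varphi<2\pi n+\pi$ at all times, and
$-\pi/3\le\varphi\le2\pi n+\pi/3$ at $\tau_1$.

Choose $0<d<\pi/6$ such that the initial phase at $x=2d$ is less than $\pi$.
Let $y$ solve Eq.~(\ref{ode}) with this initial value and $c=-a/4$. Then
\[
y(\tau)+2\pi(n+1)\,\rme^{2\Lambda\tau}\,
\frac{\cosh(x\sqrt\Lambda)}{\cosh(2d\sqrt\Lambda)}
\]
is a supersolution on $[0,2d]$. It lies above $\varphi$ at $\tau=0$ and at
$x=2d$. For $\tau=\tau_1$ and $x\le d$ its second term is
$O(\exp(2\Lambda^{1/4}-d\sqrt\Lambda))$, while $y(\tau_1)\sim-a/(4\Lambda)$.
Hence $\varphi(x,\tau_1)<0$ on $[0,d]$.

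For large $\Lambda$ the barrier $P_n$ reaches its maximum before $x=d$. It
is then a static supersolution lying above $\varphi(\cdot,\tau_1)$. Together
with Eq.~(\ref{sym}), this gives Eq.~(\ref{ends}) for all $\tau\ge\tau_1$. A
bounded solution of the gradient equation (\ref{heat}) is precompact in
$H^1$ and its limit points are static \cite{hen}. They belong to
$\mathcal C_n(\Lambda)$, as claimed.

\emph{Creation.} The limit points satisfy Eq.~(\ref{ends}) strictly, so we
can stop at a finite time at which the solution does so too. We then add
$\pi$ to the phase. The new end values satisfy
\[
2\pi/3<\varphi(0)<\pi,\qquad -\pi<\varphi(\pi)-2\pi(n+1)<-2\pi/3 .
\]
This is Eq.~(\ref{start}) with $n+1$ in place of $n$. The field has placed
the two ends on opposite sides of maxima of the Josephson potential, and the
next trapping step adds exactly one fluxon. Eq.~(\ref{flat}) starts the
induction at $n=0$. A finite sequence of steps, independent of $l$, $\alpha$
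and $\beta$, therefore ends as close as we wish to a stable
$\varphi_*\in\mathcal C_n(\Lambda_*)$, where $\Lambda_*$ is the last
coupling used. We stop within half the radius of its attracting ball.

\emph{Transfer to the junction.} Fix $\alpha>0$ and $\beta\ge0$, and take
$l$ so large that $\kappa=l^2/\pi^2$ exceeds all the couplings used. With
$\tau=t/A$, Eq.~(\ref{aux}) reads
\[
\frac{k^2}{\alpha^2}\varphi_{\tau\tau}
-\frac{\beta k^2}{\alpha}\varphi_{xx\tau}
+\varphi_\tau=\varphi_{xx}-\Lambda\sin\varphi-h .
\]
We apply the same sequence of steps to this equation, starting at rest, and
let $r$ be the difference from the solution of Eq.~(\ref{heat}). The latter
is smooth on $\mathbb T$ throughout each step, so it leaves a residual
$O(k^2)$. Multiplying the equation for $r$ by $r_\tau$, we find that
$E_r=A^{-2}\|r_\tau\|^2+\|r\|_{H^1}^2$ obeys
\[
\fl \frac{\rmd E_r}{\rmd\tau}\le-2\|r_\tau\|^2
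+2\big[(\Lambda+1)\|r\|+Ck^2\big]\|r_\tau\|\le C'(E_r+k^4).
\]
Initially $\sqrt{E_r}=O(k)$. Between steps the velocity in Eq.~(\ref{heat})
jumps by $O(1)$, which changes $\sqrt{E_r}$ by $O(k)$. At the end, both
$\|r\|_{H^1}$ and $\|\varphi_t\|$ are therefore $O(k)$. The attracting ball
of $\varphi_*$ does not depend on $k$, so for large $l$ the solution lies in
it.

It remains to restore the physical coupling, which we do by following a path
of steady states, an idea used for boundary control in \cite{cor}. The
branch of section 2.3 joins $\varphi_*$ to a stable member of
$\mathcal C_n(\kappa)$. By compactness the attracting radii along it have a
positive lower bound. We raise $\Lambda$ to $\kappa$ in finitely many steps,
so small that each state lies well inside the attracting ball of the next,
and wait after each step. At $\Lambda=\kappa$, Eq.~(\ref{aux}) is the
junction with the ac bias switched off. By section 2.1 a single smooth pulse
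reproduces the outcome of the whole sequence. Taking the largest length
required for $n\le N$, we obtain the following.

\medskip\noindent\textbf{Result 2.} \emph{Fix $\alpha>0$, $\beta\ge0$,
$a>0$, $|g|\le a/4$ and $N$. There is a length $l_0$ such that, for
$l\ge l_0$, $b=a\pi^2/l^2$ and $\gamma=g\pi^2/l^2$, Eq.~(\ref{orig}) has a
stable $n$-fluxon state for each $n=0,\dots,N$. For every initial state and
every such $n$, there is a smooth pulse $\eta(t)$ of finite duration after
which the solution converges to that state.}

\subsection{Junction of arbitrary length with small losses}
We now fix any $l$, any $b>0$ and any $\gamma$, and allow an arbitrary
target state. We first study Eq.~(\ref{prof}) with $A=B=0$.

Let $\mathcal H$ be the space of real functions of zero mean in
$H^1(\mathbb T)$. At each time, $(w,w_t)$ corresponds to a unique
$f\in\mathcal H$ through
\[
w=f(t+x)+f(t-x),\qquad w_t=f'(t+x)+f'(t-x).
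\]
A free wave has constant $f$. The profile on the characteristic $t+x=\xi$ is
\begin{equation}\label{Y}
Y_f(\xi,t)=-a\cos(\xi-t)+f(\xi)+f(2t-\xi).
\end{equation}
Since $w_t+w_x=2f'(t+x)$, Eq.~(\ref{prof}) is equivalent to
\begin{equation}\label{fdot}
\frac{\rmd f}{\rmd t}=-\frac\kappa2\,\partial^{-1}\Pi\,
{\rm Im}\,[u(t)\rme^{\rmi Y_f(\cdot,t)}],
\end{equation}
where $\partial^{-1}$ is the primitive in $\xi$ with zero mean. Let
$\mathcal S$ be the closure in $\mathcal H$ of the set of all values
$f(2\pi m)$, $m\ge0$, that can be reached from $f(0)=0$ with piecewise
constant $|u|\le1$. By continuity, any such control applied for one more
period maps $\mathcal S$ into itself. We shall show that
$\mathcal S=\mathcal H$.

\emph{Generation of harmonics.} Call a bounded Lipschitz vector field $K$ on
$\mathcal H$ admissible if ${\rm dist}(f+sK(f),\mathcal S)=o(|s|)$ as
$s\to0$ for every $f\in\mathcal S$. By the theorem of Brezis \cite{bre}, a
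closed subset of a Banach space is invariant under the forward flow of a
Lipschitz field exactly when this condition holds for $s\to0^+$. So $K$ is
admissible exactly when its flow preserves $\mathcal S$ in both directions
of time.

The definition shows that admissibility is preserved under multiplication by
a bounded Lipschitz scalar function. Composing flows shows that it is
preserved under sums, and under Lie brackets of smooth fields with bounded
derivatives. By Gronwall's inequality it is also preserved under pointwise
limits with uniform bounds and uniform Lipschitz constants.

For a $2\pi$-periodic function $\Phi$ put
\[
K_{t,\Phi}(f)=\partial^{-1}\Pi\,\Phi(Y_f(\cdot,t)).
\]
Taking $u=\pm1$ or $\pm\rmi$ on a short interval starting at $t$, and $u=0$
for the rest of the period, shows that $K_{t,\sin}$ and $K_{t,\cos}$ are
admissible. Higher harmonics are generated by brackets, in the manner of
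\cite{agr}. The function $Y_f(\cdot,t)$ is even about $\xi=t$, so
$K_{t,\Phi}(f)$ is odd about that point. For smooth $\Phi$ and $\Psi$ this
gives
\begin{eqnarray*}
\fl [K_{t,\Phi},K_{t+s,\Psi}](f)=\partial^{-1}\Pi\Big[
\Psi'(Y_f(\xi,t+s))\int_{\xi-2s}^{\xi}\Pi\Phi(Y_f(\cdot,t))\\
+\Phi'(Y_f(\xi,t))\int_{\xi}^{\xi+2s}\Pi\Psi(Y_f(\cdot,t+s))\Big].
\end{eqnarray*}
After division by $2s$ these fields are uniformly bounded and uniformly
Lipschitz. As $s\to0$ they converge pointwise to
\[
K_{t,(\Phi\Psi)'}-\langle\Phi(Y_f)\rangle K_{t,\Psi'}
-\langle\Psi(Y_f)\rangle K_{t,\Phi'} .
\]
By induction on the degree, $K_{t,\Phi}$ is admissible for every
trigonometric polynomial $\Phi$, and hence for every
$\Phi\in C^1(\mathbb T)$. Taking Riemann sums over $t$, we conclude that
\begin{equation}\label{radon}
K_\Phi(f)=\partial^{-1}\Pi R_f\Phi,\qquad
(R_f\Phi)(\xi)=\int_0^{2\pi}\Phi(t,Y_f(\xi,t))\,\rmd t,
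\end{equation}
is admissible for every $\Phi\in C^1(\mathbb T^2)$. Its Lipschitz constant
is at most $C\|\Phi\|_{C^1}$.

\emph{Critical values of the profile.} Call $f$ regular if $f=0$, or if
$f=\sum_{0<|n|\le d}c_n\rme^{\rmi n\xi}$ with $d\ge2$ and $c_dc_{d-1}\ne0$.
Regular functions are dense in $\mathcal H$, and their real multiples are
regular. We write $Y$ for $Y_f$ and compare all its values modulo $2\pi$. A
regular $f\ne0$ has two properties.
\begin{itemize}
\item[(a)] For each $\xi_0$, the value $Y(\xi_0,t)$ is a critical value of
$Y(\cdot,t)$ for only finitely many $t\in\mathbb T$.
\item[(b)] For all but finitely many $t$, the only critical point of
$Y(\cdot,t)$ with value $Y(t,t)$ is $\xi=t$.
\end{itemize}
To see this, put $Z=\rme^{\rmi t}$ and $y=\cos(\xi-t)$. In terms of the
Chebyshev polynomials $T_n$,
\[
Y=W(y,Z)=-ay+2\sum_n c_nZ^nT_{|n|}(y).
\]
Critical points correspond to $y_0=1$, to $y_d=-1$, or to one of the roots
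$y_1,\dots,y_{d-1}$ of $\partial_yW$. We discard the finitely many $Z$ at
which the degree of $W$ in $y$ drops. For complex $Z\to\infty$ the roots
approach the simple roots of $T_d'$, so $y_j=\cos(j\pi/d)+O(Z^{-1})$. Hence,
for $0\le j\le d$,
\[
W(y_j,Z)=2(-1)^j\big[c_dZ^d+c_{d-1}Z^{d-1}\cos(j\pi/d)\big]+O(Z^{d-2}).
\]
On the other hand, $Y(\xi_0,t)$ is a Laurent polynomial in $Z$ with leading
term $c_d\rme^{-\rmi d\xi_0}Z^{2d}$. For each integer $m$ the products
\[
\fl \prod_{j=0}^d\big[W(y_j,Z)-Y(\xi_0,t)-2\pi m\big],\qquad
\prod_{j=1}^d\big[W(y_j,Z)-W(1,Z)-2\pi m\big]
\]
are therefore nonzero for large $Z$. They are symmetric in the roots, hence
rational in $Z$, and have finitely many zeros. Only finitely many $m$ matter
for real $t$, so (a) and (b) follow. Property (a) also holds for $f=0$,
where the critical values are $\pm a$.

\emph{Inversion of $R_f$.} We next show that $R_f$ maps $C^1(\mathbb T^2)$
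onto $C^1(\mathbb T)$ when $f$ is regular. Fix $\xi_0$ and a small interval
of times that avoids the exceptions in (a). On it the solutions of
$Y(\xi,t)=Y(\xi_0,t)$ are $\xi_0$ and finitely many other analytic branches
$\xi_j(t)$. None of the latter is constant. Otherwise
$Y(\xi_j,t)-Y(\xi_0,t)$ would be constant for all $t$ by analyticity,
whereas by Eq.~(\ref{Y}) its coefficient of $\rme^{\rmi t}$ is
\[
-\frac a2\big(\rme^{-\rmi\xi_j}-\rme^{-\rmi\xi_0}\big)\ne0 .
\]
In this way the field allows the bias to distinguish any two
characteristics.

Choose $t_0$ at which all $\xi_j'(t_0)\ne0$. On a small box about
$(t_0,\xi_0)$, the map $(t,\zeta)\mapsto(t,Y(\zeta,t))$ is a chart of
$\mathbb T^2$. There the solutions of $Y(\xi,t)=Y(\zeta,t)$ are $\xi=\zeta$
and smooth branches $\xi_j(t,\zeta)$, with both $\partial_t\xi_j$ and
$\partial_\zeta\xi_j$ nonzero. Take smooth cutoffs $\chi(t)$ and
$\rho(\zeta)$ supported inside the box, with $\int\chi\,\rmd t=1$. Given
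$G\in C^1(\mathbb T)$, define
\[
\Phi(t,Y(\zeta,t))=\chi(t)\rho(\zeta)G(\zeta)
\]
in the chart and $\Phi=0$ outside it. In Eq.~(\ref{radon}) the branch
$\xi=\zeta$ contributes $\rho G$. On each other branch we change the
variable of integration from $t$ to $\zeta$, and obtain an integral of $G$
against a smooth kernel. Summing over a finite partition of unity
$\{\rho\}$ of $\mathbb T$, we get a bounded operator
$U_f:C^1(\mathbb T)\to C^1(\mathbb T^2)$ such that
\begin{equation}\label{fred}
R_fU_f=1+V_f ,
\end{equation}
where $V_f$ has a smooth kernel.

By the Fredholm alternative, the range of $R_f$ is closed and has finite
codimension. A functional $\nu$ that annihilates it satisfies
$\nu=-V_f^*\nu$, and is thus a smooth function. Since $\Phi$ is arbitrary,
for each $t$ the image of the measure $\nu(\xi)\,\rmd\xi$ under $Y(\cdot,t)$
is zero.

Let $f\ne0$, take $t$ as in (b), and consider the arc of radius $\epsilon$
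about $Y(t,t)$. Its preimage consists of an interval shrinking to the
critical point $\xi=t$, of length at least $c\sqrt\epsilon$, and of other
intervals of total length $O(\epsilon)$. The integral of $\nu$ over this
preimage vanishes. Letting $\epsilon\to0$ gives $\nu(t)=0$. For $f=0$ the
same argument applies to the one-sided arc $[-a,-a+\epsilon]$, to which a
neighbourhood of the maximum of $Y$ contributes at most one point. Hence
$\nu=0$, and $R_f$ is onto.

\emph{Reaching the target.} Let $F$ be regular and consider the path $f=sF$,
$0\le s\le1$. Near any $s_0$ the same cutoffs can be used, so $U_{sF}$ is
uniformly bounded and $V_{sF}$ is continuous in operator norm. Choose
finitely many $\Psi_i\in C^1(\mathbb T^2)$ whose images under $R_{s_0F}$
span a complement of the range of $1+V_{s_0F}$. The operator
\[
(G,p)\mapsto(1+V_{sF})G+\sum_ip_iR_{sF}\Psi_i
\]
is continuous in norm with respect to $s$ and has a bounded right inverse at
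$s_0$. It therefore has uniformly bounded right inverses nearby. By
compactness of $[0,1]$ there are functions $\Phi_s$, bounded in
$C^1(\mathbb T^2)$, with $R_{sF}\Phi_s=F'$. This means that
$K_{\Phi_s}(sF)=F$.

These admissible fields have a common Lipschitz constant $C$. In a time
$\epsilon$ the flow of $K_{\Phi_s}$ carries $sF$ to
$(s+\epsilon)F+o(\epsilon)$, and it preserves $\mathcal S$. The Lipschitz
function $\Delta(s)={\rm dist}(sF,\mathcal S)$ thus satisfies
\[
\Delta(s+\epsilon)\le\rme^{C\epsilon}\Delta(s)+o(\epsilon),\qquad
\Delta(0)=0 .
\]
Hence $\Delta(1)=0$ and $F\in\mathcal S$. By density,
$\mathcal S=\mathcal H$.

Given a target, we can therefore choose a control $u$ on a finite interval
that takes the lossless profile from $(\psi_0,0)$ as close to the target
profile and velocity as we wish. As $A,B\to0$ the contraction semigroups
$S(t)$ converge on each Fourier mode, and hence strongly. Duhamel's formula
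and Gronwall's inequality show that the same $u$ works for all sufficiently
small losses. For any such losses with $A>0$ we precede it by a reset, and
use section 2.1 to realize the control and to set $\theta$ and
$\dot\theta$. This proves the following.

\medskip\noindent\textbf{Result 3.} \emph{Fix any $l>0$, $b\ne0$,
$\varepsilon>0$ and any target in $H^1\times L^2$. There is a $\delta>0$
such that, for $0<\alpha<\delta$, $0\le\beta<\delta$, every $\gamma$ and
every initial state, some smooth pulse $\eta(t)$ brings the solution of
Eq.~(\ref{orig}) within $\varepsilon$ of the target.}

\medskip\noindent The target may contain any number of fluxons and
antifluxons with prescribed positions and velocities. If it is a stable
static state and $\varepsilon$ is less than its attracting radius, the
solution converges to it after the pulse. Neither hypothesis can be dropped.
The need for $b\ne0$ was noted above. At fixed losses, the exponential decay
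of $S(t)$ confines the profiles reachable from a given state to a bounded
set, so $\delta$ must depend on the target.

\subsection{Periodic creation and annihilation}
Let $\varphi_1,\dots,\varphi_m$ be any finite list of the states in
Result 2, with repetitions allowed, and put $\varphi_{m+1}=\varphi_1$.
Alternatively, let them be any stable static states of a junction with
$b\ne0$, and take the losses small enough for Result 3 to apply to each.

By linearized stability, each $\varphi_j$ has a ball $\mathcal B_j$ on which
the undriven flow has Lipschitz constant at most $C\rme^{-ct}$. This bound
persists under small changes of $g$, with the static state moving
continuously. Choose a pulse that takes $\varphi_j$ into the interior of
$\mathcal B_{j+1}$. It does the same for a small closed ball
$\mathcal B_j'$ about $\varphi_j$, even if $g$ is changed slightly.

We apply these pulses in turn, follow each by a pause of length $T$, and
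repeat periodically. The mean of this waveform is $O(1/T)$, and subtracting
it amounts to changing $g$ by $O(1/T)$. For large $T$ each pause brings the
solution into the next ball $\mathcal B_j'$. The map over one period then
sends $\mathcal B_1'$ into itself with Lipschitz constant $O(\rme^{-cT})$,
and has an attracting fixed point.

\medskip\noindent\textbf{Result 4.} \emph{For any such list and any
$\varepsilon>0$, there is a smooth periodic bias $\eta$ of zero mean for
which Eq.~(\ref{orig}) has an exponentially stable periodic solution that
passes within $\varepsilon$ of $\varphi_1,\dots,\varphi_m$ in this order.}

\section{Conclusions}
We have shown that a uniform ac bias, together with the static magnetic
field, is enough to select the state of a semi-annular junction. The
creation and annihilation events simulated in \cite{chi} for up to three
fluxons are extended to proved transitions from every initial state to any
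prescribed fluxon number, and to stable periodic sequences of such
transitions. In long junctions this holds for arbitrary losses, each shift
of the phase by $\pi$ adding exactly one fluxon. For small losses the whole
phase and voltage distribution can be prescribed to any given accuracy, at
any length, if and only if the field is nonzero.

Result 1 applies to a single sinusoid and to all junction parameters.
Results 2--4 use shaped waveforms, and the pulses in Results 2 and 3 depend
on the initial state. We have not estimated their amplitudes and durations
or the thresholds $l_0$ and $\delta$, so we do not claim that these three
results include the particular parameter values of \cite{chi}. Such
estimates would be needed to turn the switching sequence into a design for a
multilevel fluxon memory.

\end{document}
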